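# Excluded minors for split matroids in every codimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** A connected matroid is split when every face of its base polytope of codimension greater than 1 lies in the boundary of the hypersimplex. Replacing 1 by $k$ gives a hierarchy of minor-closed classes that exhausts all matroids. We determine the excluded minors for every $k$; the case $k=1$ is the theorem of Cameron and Mayhew. In a connected matroid, the obstruction can be chosen to contain any two prescribed elements, which strengthens their theorem even for $k=1$. The number of excluded minors is $2^{\Theta(4^k/k^{5/2})}$. Nevertheless, four explicit families decide whether a minor-closed class lies in some level of the hierarchy.

## 1. Introduction

Terminology follows Oxley [11]. We write $nM$ for the direct sum of $n$ copies of $M$, and $W=M(\mathcal W_2)$ for a triangle with one element doubled.

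### Previous results

Joswig and Schröter [9] introduced split matroids and found five excluded minors: $S_0=2W$ and four connected six-element matroids $S_1,\dots,S_4$. Cameron and Mayhew [5] proved that this list is complete. Bérczi, Király, Schwarcz, Yamaguchi and Yokoi [3] gave a shorter proof. They also showed that the subclass of *elementary* split matroids has the single excluded minor $U_{0,1}\oplus U_{1,2}\oplus U_{1,1}$.

One level lower, Gershkoff and Oxley [7, Theorem 4.1] proved that any two elements of a connected non-uniform matroid lie in a common $W$-minor.

Recently Knauer, Martínez-Sandoval and Merino [10] studied matroids whose lattice of cyclic flats has bounded height, in connection with the Merino–Welsh inequalities. They show that these classes are minor-closed and note that, for connected matroids, the first levels are the uniform and the split matroids. I know of no earlier excluded-minor characterisation of the higher levels.

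### New results

Let $P(M)$ be the base polytope of a matroid $M$ on $E$, and put $Q(M)=\operatorname{aff}(P(M))\cap[0,1]^E$. The **split depth** $d(M)$ is the largest codimension in $P(M)$ of a face that meets the relative interior of $Q(M)$. Let
$$\mathcal D_k=\{M: d(M)\le k\}.$$
Then $\mathcal D_0$ consists of the direct sums of uniform matroids, and $\mathcal D_1$ is the class of split matroids (see Section 2).

Call a matroid **triangular** if it has a basis $\{b_1,\dots,b_t\}$ with complement $\{c_1,\dots,c_t\}$ such that the fundamental circuit of $c_j$ contains $b_j$ but no $b_i$ with $i>j$. In other words, some fundamental-circuit incidence matrix is square and upper unitriangular. The triangular matroids representable over a given field are those represented by $[I\mid A]$ with $A$ upper unitriangular.

**Theorem A.** *For every $k\ge0$, the class $\mathcal D_k$ is closed under minors and duality. Its excluded minors are exactly the direct sums $N_1\oplus\dots\oplus N_s$ of connected triangular matroids of rank at least $2$ with*
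$$\sum_{i=1}^s\bigl(r(N_i)-1\bigr)=k+1.$$
*In particular, every connected excluded minor has rank $k+2$ and $2k+4$ elements.*

The **height** $h(M)$ is the largest $t$ for which $M$ has a chain $Z_0\subsetneq\dots\subsetneq Z_t$ of cyclic flats. (This is one less than the height in [10].) Theorem A rests on the following result.

**Theorem B.** *Let $M$ be connected and $1\le t\le h(M)$. Any two elements of $M$ lie in a common connected triangular minor of rank $t$.*

The case $t=2$ is the Gershkoff–Oxley theorem. The case $t=3$ says that *any two elements of a connected non-split matroid lie in a common minor isomorphic to $S_1$, $S_2$, $S_3$ or $S_4$.*

Let $T_n$ be the rank-$n$ matroid on $[2n]=\{1,\dots,2n\}$ whose independent sets are the sets $X$ with $|X\cap[2j]|\le j$ for all $j$. It is a Catalan matroid [1] with its loop and coloop removed.

**Theorem C.** *There is a function $f$ such that, for $n\ge2$, every matroid with $d(M)\ge f(n)$ has a minor isomorphic to*
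$$T_n,\qquad nW,\qquad M(K_{2,n})\qquad\text{or}\qquad M^*(K_{2,n}).$$
*A minor-closed class lies in some $\mathcal D_k$ if and only if it omits a member of each of these four families. None of the families can be dropped.*

**Theorem D.** *The number of non-isomorphic excluded minors for $\mathcal D_k$ is $2^{\Theta(4^k/k^{5/2})}$.*

Corollary 6 also extends the excluded-minor theorem for elementary split matroids to every level. The proofs do not use the Cameron–Mayhew theorem.

### Standard facts

The *fundamental graph* $G_B(M)$ of a basis $B$ is the bipartite graph on $E$ in which $b\in B$ is adjacent to $c\notin B$ when $B-b+c$ is a basis. We use the following facts; see [11] and [12, Chapter 39].

* **(F1)** The components of $M$ are the vertex sets of the components of $G_B(M)$.
* **(F2)** The subgraph induced on $Y$ is the fundamental graph of the basis $B\cap Y$ in $(M/(B-Y))|Y$. Every minor of $M$ has this form for some $B$ and $Y$.
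* **(F3)** (Brualdi, Krogdahl.) If the subgraph induced on $Y$ has no perfect matching, then $B\triangle Y$ is not a basis. If it has exactly one, then $B\triangle Y$ is a basis. In particular, when $G_B(M)$ is a forest, it and $B$ determine $M$.

## 2. Height and layers

For an ordered partition $(X_1,\dots,X_p)$ of $E$, put $X_{\le i}=X_1\cup\dots\cup X_i$, and define $X_{<i}$ similarly. The **layers** of the partition are the matroids $(M|X_{\le i})/X_{<i}$. A union of bases of the layers is a basis of $M$. Hence the ranks of the layers sum to $r(M)$, and their coranks sum to $r^*(M)$.

The smallest cyclic flat is the set of loops, and the largest is the set of non-coloops. So $h(M)\ge1$ exactly when some element is neither a loop nor a coloop.

**Lemma 1.**

(a) *We have $h(M^*)=h(M)$, $h(M\oplus N)=h(M)+h(N)$ and $h(M)\le\min\{r(M),r^*(M)\}$.*

(b) *For every $X\subseteq E$, we have $h(M)\ge h(M|X)+h(M/X)$. Hence $h$ is minor-monotone, and $h(M)$ is at least the sum of the heights of the layers of any ordered partition.*

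(c) *If $M$ has no loops or coloops, it has an ordered partition with $h(M)$ layers, each uniform of positive rank and corank.*

*Proof.* (a) The cyclic flats of $M^*$ are the complements of those of $M$. The cyclic flats of a direct sum are the unions of cyclic flats of the summands. Rank and nullity both increase strictly along a chain of cyclic flats.

(b) Take chains $A_0\subsetneq\dots\subsetneq A_s$ and $B_0\subsetneq\dots\subsetneq B_t$ of cyclic flats of $M|X$ and $M/X$. The sets $A_i'=\operatorname{cl}_M(A_i)$ are cyclic flats of $M$ with $A_i'\cap X=A_i$. Let $B_j'$ be the union of the circuits of $M$ contained in the flat $X\cup B_j$. It is a cyclic flat with $B_j'-X=B_j$. Since $A_s'$ is a cyclic subset of $X\cup B_0$, we have $A_s'\subseteq B_0'$. Together these sets form a chain of length at least $s+t$.

(c) Take the successive differences of a longest chain of cyclic flats. Each layer is non-empty and has no loops or coloops, so it has height at least 1. By (b), its height is exactly 1. The closure of a circuit is a cyclic flat, so every circuit of a layer is spanning. Thus each layer is uniform. ∎

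**Lemma 2.** *Let $e\in X_i$. If $e$ is not a coloop of its layer, deleting $e$ from $M$ deletes it from that layer and leaves the other layers unchanged. The same holds for contraction if $e$ is not a loop of its layer. Consequently, given a minor of each layer, $M$ has a minor with these as its layers.*

*Proof.* In the first case $e\in\operatorname{cl}(X_{\le i}-e)$, so the later layers are unchanged. The earlier ones are clearly unchanged. In the second case $e\notin\operatorname{cl}(X_{<i})$, so the earlier layers are unchanged, and the later ones clearly are too. Every minor can be reached by successively deleting non-coloops and contracting non-loops. ∎

**Lemma 3.** *The following are equivalent:*

1. *$M$ is triangular;*
2. *$M$ has an ordered partition all of whose layers are $U_{1,2}$;*
3. *$|E|=2h(M)$.*

*Moreover, every matroid of height at least $t$ has a triangular minor of rank $t$.*

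*Proof.* With parts $X_j=\{b_j,c_j\}$, both (1) and (2) say that, for each $j$, the set $\{b_1,\dots,b_j\}$ is a basis of $X_{\le j}$ and $c_j\notin\operatorname{cl}(X_{<j})$. Lemma 1(a),(b) show that (2) implies (3).

Assume (3). Deleting a loop or coloop would preserve the height and contradict Lemma 1(a), so there is none. Each of the $h(M)$ layers in Lemma 1(c) then has exactly two elements, giving (2).

For the last statement, delete all loops and coloops and apply Lemmas 1(c) and 2. ∎

**Lemma 4.** *We have $d(M)=\sum_K\bigl(h(M|K)-1\bigr)$, where $K$ ranges over the components with at least two elements.*

*Proof.* Both $P(M)$ and $Q(M)$ are products over the components. So $d$ is additive over components, and one-element components contribute 0. Assume that $M$ is connected with $|E|\ge2$. By Edmonds' theorem (see [12, Chapter 40]),
$$P(M)=\{x\ge0:\ x(X)\le r(X)\text{ for all }X\subseteq E,\ x(E)=r(E)\}.$$
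This polytope has dimension $|E|-1$ [9, Proposition 1]. Its points in the relative interior of $Q(M)$ are therefore those in $(0,1)^E$.

Fix $x\in P(M)\cap(0,1)^E$, and call $X$ *tight* if $x(X)=r(X)$. A tight set $X$ is a cyclic flat. Indeed, an element $e\in\operatorname{cl}(X)-X$ would give $x(X+e)>r(X+e)$, and a coloop $e$ of $M|X$ would give $x(X-e)>r(X-e)$.

By submodularity, the tight sets are closed under union and intersection. Let $\emptyset=Z_0\subsetneq\dots\subsetneq Z_t=E$ be a maximal chain of them. If $Y$ is tight, so is $Z_{i-1}\cup(Y\cap Z_i)$. Hence $Y$ is a union of sets $Z_i-Z_{i-1}$. The indicator vectors of the tight sets thus span a space of dimension $t$, and the smallest face containing $x$ has codimension $t-1\le h(M)-1$.

Conversely, take the layers of a longest chain of cyclic flats. Let $x$ be the average of the indicator vectors of the bases of their direct sum. No layer has a loop or coloop, so $x\in P(M)\cap(0,1)^E$. The whole chain is tight at $x$, so $d(M)\ge h(M)-1$. ∎

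A connected matroid is split if and only if its cyclic flats other than $\emptyset$ and $E$ are pairwise incomparable [3, Theorem 11]. An arbitrary matroid is split if and only if all its components are split and at most one is non-uniform [9, Proposition 15]. By Lemma 4, $\mathcal D_1$ is therefore exactly the class of split matroids.

## 3. Preserving height and connectivity

One cannot prove Theorem B by shrinking the layers of a fixed chain. For example, double the three edges at one degree-3 vertex of $K_{2,3}$. The cycle matroid has a longest chain with layers $U_{1,2},U_{1,2},U_{1,2},U_{1,3}$, and deleting any element of the last layer disconnects it. The following argument lets the chain change.

**Proposition 5.** *Let $M$ be connected, with $|E|\ge2$ and $r^*(M)>h(M)$. There are at least three elements $e$ such that $M\backslash e$ is connected and $h(M\backslash e)=h(M)$.*

*Proof.* Call an element $e$ of a matroid $N$ *redundant* if $h(N\backslash e)=h(N)$. Call an element $e$ of $M$ *good* if it is redundant and $M\backslash e$ is connected.

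**Step 1.** *Suppose $N$ has no loops or coloops and $r^*(N)>h(N)$. Then $N$ has a set $L$ of at least three redundant elements such that, for each $e\in L$, the set $L-e$ lies in one component of $N\backslash e$.*

Some layer $U$ in Lemma 1(c) has corank at least 2. Put $L=E(U)$, so $|L|\ge3$. For $e\in L$, the matroid $U\backslash e$ is connected and has height 1. Lemmas 2 and 1(b) show that $e$ is redundant. As $U\backslash e$ is a connected minor of $N\backslash e$, its ground set lies in one component.

**Step 2.** *If $A$ is a union of components of $M\backslash e$, then $M/A$ is connected.*

Otherwise $M/A$ has a non-empty separator $S$ avoiding $e$. Since $A$ is a separator of $M\backslash e$, we have $r_{M/A}(S)=r_M(S)$. Hence
$$r_M(S)+r_M(E-S)=r_{M/A}(S)+r_{M/A}(E-A-S)+r_M(A)=r(M),$$
contrary to the connectivity of $M$.

**Step 3.** *Let $e$ be redundant in $M$, and let $A$ be a component of $M\backslash e$. Then $A$ contains a redundant element of $M$. Moreover, for every $x\in A$, the set $E-A$ lies in one component of $M\backslash x$.*

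Put $A'=E-A-e$ and $N=M/A'$. By Step 2, $N$ is connected. It has at least two elements, so it has no loops or coloops. Also $N\backslash e=M|A$. By Lemma 1,
$$h(M)\ge h(M|A')+h(N)\ge h(M|A')+h(N\backslash e)=h(M\backslash e)=h(M).$$
Equality holds throughout. Therefore
$$h(N)=h(N\backslash e)\le r^*(N\backslash e)<r^*(N).$$
By Step 1, $|A|\ge2$ and some $z\in A$ is redundant in $N$. Then
$$h(M\backslash z)\ge h(M|A')+h(N\backslash z)=h(M),$$
so $z$ is redundant in $M$.

Now let $x\in A$. Since $M|A$ is connected and $|A|\ge2$, we have $x\in\operatorname{cl}(A-x)$. So $M/A=(M\backslash x)/(A-x)$ is a minor of $M\backslash x$. It is connected by Step 2, and its ground set is $E-A$.

**Step 4.** *If $e$ is redundant in $M$, every component $A$ of $M\backslash e$ contains a good element.*

Use induction on $|A|$, over all such pairs $(e,A)$. By Step 3 there is a redundant $x\in A$. If $x$ is not good, then $M\backslash x$ has a component other than the one containing $E-A$. This component lies in $A-x$, and by induction it contains a good element.

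**Conclusion.** Apply Step 1 to $M$ to obtain $L$. For $e\in L$, let $K_e$ be the component of $M\backslash e$ containing $L-e$, and put $R_e=E-K_e$. Each $R_e$ contains a good element: either $e$ is good, or Step 4 applies to a component other than $K_e$.

Let $e,e'\in L$ be distinct. Since $e'\in K_e$, Step 3 shows that $R_e$ lies in one component of $M\backslash e'$. This component contains $e$, so it is $K_{e'}$. Thus the sets $R_e$ are pairwise disjoint, and there are at least $|L|\ge3$ good elements. ∎

**Proof of Theorem B.** Fix $x,y\in E$. Let $N$ be a smallest connected minor of $M$ that contains $x,y$ and has height at least $t$. Put $s=h(N)$. Proposition 5 and its dual give $r^*(N)=r(N)=s$. By Lemma 3, $N$ is triangular.

Suppose $s>t$, so that $s\ge2$. Then $\{b_1,c_1\}$ is a parallel pair and $\{b_s,c_s\}$ is a series pair disjoint from it. Choose one of these four elements different from $x$ and $y$. Delete it if it is in the first pair, and contract it otherwise. The result is connected, and it has $N/\{b_1,c_1\}$ or $N\backslash\{b_s,c_s\}$ as a minor. So its height is at least $s-1\ge t$, contradicting minimality. Hence $s=t$. ∎

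"Two elements" cannot be replaced by "three" for any $t$. A triangular matroid is the union of two bases, so no triangular minor contains three elements that are parallel in $M$.

## 4. The excluded minors

**Proof of Theorem A.** Closure under duality follows from Lemmas 1 and 4. These lemmas also give, for every matroid $N$,
$$d(N)\le\max\{0,h(N)-1\},\tag{1}$$
with equality when $N$ is connected. So a minor $N$ of a connected matroid $M$ satisfies $d(N)\le d(M)$. By additivity this holds for all $M$, and $\mathcal D_k$ is minor-closed.

A connected triangular matroid of rank $t\ge2$ has depth $t-1$. Each proper minor has fewer than $2t$ elements, hence height at most $t-1$, and hence depth at most $t-2$ by (1). By additivity, every matroid listed in the theorem is an excluded minor.

Conversely, suppose $d(M)\ge k+1$. By Lemma 4, there are distinct components $K_1,\dots,K_s$ and integers $t_i$ with $2\le t_i\le h(M|K_i)$ and $\sum(t_i-1)=k+1$. Applying Theorem B to each $M|K_i$ gives a listed minor. ∎

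### The case $k=1$

The only connected triangular matroid of rank 2 is $W$, which gives the disconnected excluded minor $S_0=2W$.

In rank 3, (F1) requires at least two of the three entries above the diagonal to be non-zero. By (F3), the zero pattern determines the matroid, with one exception: when all three entries are non-zero, $\{b_3,c_2,c_3\}$ may or may not be a basis. So there are five candidates. They are represented over $\mathbb Q$ by $[I\mid A]$, where
$$A=\begin{pmatrix}1&\alpha&\beta\\0&1&\gamma\\0&0&1\end{pmatrix}.$$

| $(\alpha,\beta,\gamma)$ | Matroid |
|---|---|
| $(0,1,1)$ | $S_1$: a 4-circuit with two points doubled |
| $(1,1,0)$ | $S_2$: two intersecting 3-point lines, with the common point doubled |
| $(1,0,1)$ | $S_3$: two intersecting 3-point lines, with another point doubled |
| $(1,2,1)$ | $S_4\cong T_3$: a 3-point line with one point doubled, and two free points |
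| $(1,1,1)$ | $S_3$ again, since $A^{-1}$ has the zero pattern $(1,0,1)$ |

This recovers the theorem of Cameron and Mayhew.

### The elementary version

Let $\mathcal E_k$ be the class of matroids with no chain of $k+1$ cyclic flats all different from $\emptyset$ and $E$.

**Corollary 6.** *The excluded minors for $\{M:h(M)\le k\}$ are the triangular matroids of rank $k+1$. The class $\mathcal E_k$ is minor-closed, and its excluded minors are the matroids $U_{0,1}\oplus N\oplus U_{1,1}$ with $N$ triangular of rank $k$.*

*Proof.* The first statement follows from Lemmas 1 and 3.

The class $\mathcal E_k$ is closed under duality. It is closed under deletion, because taking closures turns a forbidden chain of $M\backslash e$ into one of $M$. The listed matroids lie outside $\mathcal E_k$ and all have the same size. It remains to find one of them in each $M\notin\mathcal E_k$.

Take a forbidden chain $Z_0\subsetneq\dots\subsetneq Z_k$, and choose $x\in Z_0$ and $y\notin Z_k$. As in [3],
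$$(M|(Z_k+y))/(Z_0-x)\cong U_{0,1}\oplus (M|Z_k)/Z_0\oplus U_{1,1}.$$
The middle summand has height at least $k$, so Lemma 3 applies. ∎

For $k=1$ this is the excluded minor for elementary split matroids found in [3].

## 5. Four unavoidable families

A basis of $T_m$ is either a basis of $T_{m-1}$ together with one of the last two elements, or an independent $(m-2)$-set of $T_{m-1}$ together with both. So $T_m$ is obtained from $T_{m-1}$ by freely adding an element $c$, without raising the rank, and then adding an element in series with $c$.

Define $F(1,m)=F(n,1)=1$ and, for $n,m\ge2$,
$$F(n,m)=F(n-1,m)\,F(n,m-1)+1.$$

**Proposition 7.** *If $h(M)\ge F(n,m)$, then $M$ has a minor isomorphic to $nU_{1,2}$ or $T_m$.*

*Proof.* We use induction on $n+m$. If $n=1$ or $m=1$, use Lemma 3 and $T_1=U_{1,2}$. Otherwise put $p=F(n-1,m)$ and $q=F(n,m-1)$, and suppose that $M$ has neither minor.

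Delete loops and coloops, and merge consecutive parts of the partition in Lemma 1(c). This gives $p$ layers of height at least $q$, followed by a layer of positive height. By induction, each of the first $p$ layers has a $T_{m-1}$-minor. By Lemma 2 we may assume that $M$ has an ordered partition
$$(X_1,\dots,X_p,\{b,c\})$$
with layers $L_1,\dots,L_p\cong T_{m-1}$ and last layer $U_{1,2}$.

Put $X=X_{\le p}$ and $N=M/b$. The set $\{b,c\}$ is a cocircuit of $M$. Hence $N|X=M|X$ and $c\in\operatorname{cl}_N(X)$.

For $j=p,p-1,\dots,1$ we choose an independent $(m-2)$-set $I_j$ of $L_j$ such that
$$c\in\operatorname{cl}_N(X_{<j}\cup I_j\cup\dots\cup I_p).\tag{2}$$
Suppose that $I_{j+1},\dots,I_p$ have been chosen, and put
$$M_j=\bigl(M/(X_{<j}\cup I_{j+1}\cup\dots\cup I_p)\bigr)\big|(X_j\cup\{b,c\}),\qquad N_j=M_j/b.$$
By Lemma 2, $N_j\backslash c=L_j$. Also $X_j$ spans $c$ in $N_j$: this follows from (2) for $j+1$, or from $c\in\operatorname{cl}_N(X)$ when $j=p$. In particular, $c$ is not a coloop of $M_j$. Since $\{b,c\}$ is a union of cocircuits of $M_j$, it is a series pair there.

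If no independent $(m-2)$-set of $L_j$ spans $c$ in $N_j$, then $N_j$ is the free extension of $L_j$. Then $M_j\cong T_m$, a contradiction. So some such set $I_j$ spans $c$, and (2) holds.

Let $I=I_1\cup\dots\cup I_p$. By (2) with $j=1$, the cocircuit $\{b,c\}$ of $M/I$ is also a circuit. Hence
$$M/I\cong U_{1,2}\oplus (M|X)/I.$$
By Lemma 2, the second summand has layers $L_j/I_j$. Each has rank 1 and no coloops, so it has positive height. The second summand thus has height at least $p$. By induction it has an $(n-1)U_{1,2}$-minor. So $M$ has an $nU_{1,2}$-minor, a contradiction. ∎

The graph argument in the next lemma is a bipartite case of known Ramsey-type results on induced matchings in connected graphs; compare [6].

**Lemma 8.** *Let $n\ge2$ and $\ell=n^{5n}$. A connected matroid $M$ with an $\ell U_{1,2}$-minor has a minor isomorphic to $nW$, $M(K_{2,n})$ or $M^*(K_{2,n})$.*

*Proof.* By (F1) and (F2), $M$ has a connected fundamental graph $G$ with an induced matching of $\ell$ edges. There are two favourable cases.

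First, suppose $G$ has an induced path on $5n$ vertices. Removing every fifth vertex leaves $n$ paths on four vertices. By (F2) and (F3), these give an $nW$-minor.

Second, suppose $G$ has an induced *spider*, meaning a star $K_{1,n}$ with every edge subdivided once. This tree is the fundamental graph of $M(K_{1,1,n})$ with respect to a spanning star. By (F2) and (F3), $M$ has $M(K_{1,1,n})$ or its dual as a minor, according to whether the centre of the spider lies in the basis. Hence $M$ has $M(K_{2,n})$ or its dual as a minor.

Suppose that neither case occurs. Let $V_i$ be the set of vertices at distance $i$ from a fixed vertex. Each $V_i$ is stable because $G$ is bipartite, and $V_i=\emptyset$ for $i\ge5n-1$. Let $\mu_i$ be the largest size of an induced matching between $V_i$ and $V_{i+1}$. Then $\mu_0\le1$.

For $i\ge1$, take such a matching of size $\mu_i$, and let $Y$ be its set of ends in $V_i$. Choose a minimal $U\subseteq V_{i-1}$ such that every vertex of $Y$ has a neighbour in $U$. By minimality, each $u\in U$ has a neighbour in $Y$ adjacent to no other vertex of $U$. These edges form an induced matching, so $|U|\le\mu_{i-1}$. Each $u\in U$ has fewer than $n$ neighbours in $Y$, since otherwise it is the centre of an induced spider. Hence $\mu_i\le n\mu_{i-1}$.

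Every induced matching of $G$ therefore has at most $\sum_{i<5n}n^i<\ell$ edges, a contradiction. ∎

**Proof of Theorem C.** Put $f(n)=nF(n^{5n},n)$, and suppose $d(M)\ge f(n)$. If at least $n$ components have positive depth, Theorem B gives an $nW$-minor. Otherwise some component has height at least $F(n^{5n},n)$. Apply Proposition 7 and then Lemma 8 to that component.

Each of the four families has unbounded depth. The matroid $T_n$ is connected and triangular, so $d(T_n)=n-1$. Also $d(nW)=n$. The matroid $M^*(K_{2,n})$ is an $n$-circuit with every element doubled. Any union of at most $n-2$ of the doubled pairs is a cyclic flat, so this matroid and its dual have depth at least $n-2$. The statement about minor-closed classes follows.

Finally, the minor closure of each family omits a member of each of the other three:

* The cyclic flats of $T_n$ form a chain, and this property is minor-closed [4]. It fails for $2W$, $M(K_{2,3})$ and $M^*(K_{2,3})$.
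* The other three families are binary, whereas $T_3$ has a $U_{2,4}$-minor.
* Connected minors of $nW$ have at most four elements.
* Circuits of $M(K_{2,n})$ have at most four elements, so it has no $M^*(K_{2,5})$-minor. Every graph minor of $K_{2,n}$ has a vertex cover of size at most two. Any two of its triangles therefore share two vertices and lie in one block, which rules out a $2W$-minor. The dual statements hold for $M^*(K_{2,n})$.

So no family can be dropped. ∎

## 6. The number of excluded minors

Let $\tau_t$ be the number of non-isomorphic connected triangular matroids of rank $t$. Let $C_t=\Theta(4^tt^{-3/2})$ be the $t$-th Catalan number.

The matroid $T_t$ has $C_{t+1}$ bases. To see this, read the elements of a $t$-subset of $[2t]$ as down-steps and the other elements as up-steps. Add an initial up-step and a final down-step. The bases correspond exactly to the Dyck paths.

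Label each triangular matroid of rank $t$ by $b_j=2j-1$ and $c_j=2j$, and put $B=\{b_1,\dots,b_t\}$. Then $r([2j])=j$, so all its bases are bases of $T_t$. Call two $t$-sets *adjacent* if they share $t-1$ elements.

**Proposition 9.** $\log_2\tau_t=\Theta(4^tt^{-5/2})$.

The lower bound uses the colouring of Graham and Sloane [8]. The upper bound adapts the encoding method of Bansal, Pendavingh and van der Pol [2], which is based on a procedure of Kleitman and Winston.

*Proof of the lower bound.* We use the standard reverse of circuit-hyperplane relaxation. Let $X$ be a basis of a rank-$t$ matroid on $[2t]$, and suppose that all sets adjacent to $X$ are bases. Then the bases other than $X$ are the bases of a matroid.

Indeed, suppose that an exchange between bases $B_1,B_2\ne X$ gives $B_1-x+y=X$, with $x\in B_1-B_2$ and $y\in B_2-B_1$. Choose $y'\in B_2-X$. Then $y'\in B_2-B_1$, and $B_1-x+y'$ is adjacent to $X$. It is therefore a basis other than $X$.

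Let $t\ge3$, and let $\mathcal X$ consist of the $t$-sets $X$ with $|X\cap[2j]|\le j-1$ for $1\le j<t$. These sets avoid the first pair, contain the last pair, and restrict to a basis of a copy of $T_{t-2}$ in between. So $|\mathcal X|=C_{t-1}$. Every set equal or adjacent to a member of $\mathcal X$ is a basis of $T_t$.

Discard $B-b_1+c_t$, the only member of $\mathcal X$ adjacent to $B$. Colour the remaining members by the sum of their elements modulo $2t$. Adjacent sets get different colours, and some colour class has at least $(C_{t-1}-1)/(2t)$ members.

Any subfamily of this class can be removed from the bases of $T_t$, one set at a time. The resulting matroid has the same fundamental graph at $B$ as $T_t$, so it is connected and triangular. Hence
$$\log_2\tau_t\ge\frac{C_{t-1}-1}{2t}-\log_2\bigl((2t)!\bigr)=\Omega(4^tt^{-5/2}).$$

*Proof of the upper bound.* Put $D=C_{t+2}$. The matroid $T_t$ has at most $D$ bases. It also has at most $D$ independent $(t-1)$-sets, since adding $2t+1$ and $2t+2$ to such a set gives a basis of $T_{t+1}$.

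Let $\mathcal A$ be a family of bases of $T_t$. For each independent $(t-1)$-set $Y$, let $a_Y$ be the number of members of $\mathcal A$ containing $Y$. By Cauchy–Schwarz, the degree sum of the adjacency graph on $\mathcal A$ is
$$\sum_Ya_Y(a_Y-1)\ge\frac{t^2|\mathcal A|^2}{D}-t|\mathcal A|.$$
If $|\mathcal A|>2D/t$, the maximum degree is therefore at least $t^2|\mathcal A|/(2D)$.

Now let $M$ be a triangular matroid labelled as above. Start with $\mathcal K=\emptyset$ and with $\mathcal A$ the family of all bases of $T_t$. While $|\mathcal A|>2D/t$, select the lexicographically first $X\in\mathcal A$ of maximum degree in $\mathcal A$, and proceed as follows.

* If $X$ is a basis of $M$, remove $X$ from $\mathcal A$.
* Otherwise, add $X$ to $\mathcal K$, and remove $X$ and all sets adjacent to it from $\mathcal A$.

Each step of the second kind multiplies $|\mathcal A|$ by at most $1-t^2/(2D)$. So at the end
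$$|\mathcal K|\le s:=\lfloor1+2Dt^{-2}\ln t\rfloor.$$
The final family $\mathcal K$ determines the whole run, including which selected sets are bases.

For each $X\in\mathcal K$, choose a circuit $C\subseteq X$ and record the pairs $(C,r(C))$ and $(\operatorname{cl}(X),r(X))$. Let $\mathcal R$ be the set of all recorded pairs. We claim that a set $X'=X-x+y$ adjacent to $X$ is dependent if and only if $|X'\cap Z|>\rho$ for some $(Z,\rho)\in\mathcal R$.

The "if" direction is clear. Suppose $X'$ is dependent. If $r(X)\le t-2$ or $y\in\operatorname{cl}(X)$, take $Z=\operatorname{cl}(X)$. Otherwise $X-x$ is dependent and $C$ is the only circuit in $X$, so take $Z=C$. This proves the claim.

Thus $M$ is determined by $\mathcal K$, by $\mathcal R$, and by at most $2D/t$ bits specifying which members of the final $\mathcal A$ are bases. Each of $\mathcal K$ and $\mathcal R$ is a subset of size at most $2s$ of a fixed set of size at most $(t+1)4^t$. For large $t$, each therefore has at most
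$$\left(\frac{\mathrm e\,(t+1)4^t}{2s}\right)^{2s}=2^{O(s\log t)}$$
possibilities, because $4^t/s=t^{O(1)}$. Consequently
$$\log_2\tau_t\le\frac{2D}{t}+O\!\left(\frac{D\log^2t}{t^2}\right)=O(4^tt^{-5/2}).\qquad∎$$

**Proof of Theorem D.** By Theorem A there are $\tau_{k+2}$ connected excluded minors, which gives the lower bound.

The total number is at most the sum of $\prod_i\tau_{j_i+1}$ over the $2^k$ compositions $(j_1,\dots,j_s)$ of $k+1$. By Proposition 9, there is a constant $\kappa$ such that the base-2 logarithm of each product is at most
$$\kappa\sum_i4^{j_i}j_i^{-5/2}\le\kappa(k+1)\max_{1\le j\le k+1}4^jj^{-7/2}=O(4^kk^{-5/2}).$$
The factor $2^k$ adds only $k$ to the logarithm. ∎
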